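\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\U}{\boldsymbol{U}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\g}{\boldsymbol{g}}
\newcommand{\co}{\boldsymbol{c}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cw}{\boldsymbol{\curlywedge}}

\begin{document}
\title[Polynomial extensions of coherent domains]{Prime spectra and polynomial extensions of coherent domains}
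\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the realization theorems of Hochster and of Arnold and Gilmer within the class of coherent rings. Every spectral space with a countable base is the spectrum of a coherent ring, and the countability cannot be dropped. Every sequence $(\dim R[X_1,\dots,X_n])_{n\geq 0}$, with $R$ a finite-dimensional ring, is realized by a coherent domain $D$ with $t_D=d_D$. As an application of the construction, we show that $v$-coherence, quasi-coherence and the finite conductor property do not pass from $D$ to $D[X]$. Finally, we give a one-dimensional stably coherent domain whose integral closure is not Pr\"ufer, and a coherent factorial domain which is not Jaffard.
\end{abstract}

\maketitle

\section{Preliminaries}

Throughout the paper, $D$ denotes an integral domain and $K$ its quotient field. For a nonzero fractional ideal $E$ of $D$, we put $E^{v}:=(D:(D:E))$, and we write $E^t$ for the union of the $H^v$, where $H$ runs over the nonzero finitely generated submodules of $E$. These two operations are denoted by $v_D$ and $t_D$, and the identity operation by $d_D$. Thus $t_D=d_D$ means that every nonzero finitely generated ideal is divisorial. We call $E$ \emph{$v$-finite} if $E=H^v$ for a finitely generated $H$.

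A ring is \emph{coherent} if its finitely generated ideals are finitely presented, and \emph{stably coherent} if all polynomial rings over it in finitely many indeterminates are coherent. The domain $D$ is \emph{quasi-coherent} (respectively, \emph{$v$-coherent}) if each finite intersection of nonzero principal ideals is finitely generated (respectively, $v$-finite). Asking this only of two principal ideals defines the \emph{finite conductor} (respectively, \emph{$v$-finite conductor}) domains. Coherence implies these four properties, and the last one is the weakest. The coherent domains with $t_D=d_D$ are also known as \emph{Gorenstein Pr\"ufer domains} (see \cite{Ki}).

The \emph{dimension sequence} of a nonzero finite-dimensional ring $R$ is the sequence $(\dim R[X_1,\dots,X_n])_{n\geq0}$. A domain is \emph{Jaffard} if its dimension sequence is $(\dim D+n)_{n\geq 0}$. By a theorem of Arnold and Gilmer \cite{AG}, the dimension sequences are exactly the termwise maxima of finitely many sequences of integers $(a_n)$ with
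\begin{equation}\label{basic}
a_0+1\geq a_1-a_0\geq a_2-a_1\geq\cdots\geq1 .
\end{equation}
A topological space is \emph{spectral} if it is quasi-compact and sober, and its quasi-compact open sets form a base closed under finite intersections. By a theorem of Hochster \cite{Ho}, these are exactly the prime spectra of rings.

An \emph{upper to zero} is a nonzero prime ideal of $D[X]$ contracting to $(0)$. The integral closure of $D$ is a Pr\"ufer domain if and only if no upper to zero lies in $\fM[X]$ for a maximal ideal $\fM$ of $D$ \cite[Theorem 1.1]{CF}. Chang, Fontana and Park \cite{CFP} showed that each semistar operation $\star$ of $D$ has a smallest strict extension $\cw^\star$ and a largest strict extension to $D[X]$. They identified $t_{D[X]}$ as the largest finite-type strict extension of $t_D$, and described the quasi-maximal ideals of the largest finite-type strict extensions by means of extended primes and uppers to zero.

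\smallskip

So the operations themselves extend to $D[X]$. We ask here what their finiteness properties on $D$ imply about the primes and the divisorial ideals of $D[X]$. Finite-dimensional Noetherian domains and Pr\"ufer domains are stably coherent and Jaffard, and Vasconcelos asked whether a one-dimensional coherent domain has Pr\"ufer integral closure, that is, whether it is Jaffard (see \cite{Pa}). Tran, Vo and Nguyen \cite{TVN} recently obtained a counterexample from an ultraproduct of plane curve singularities, leaving the coherence of its polynomial ring undecided. Kim \cite{Ki} proved that this example satisfies $t=d$. It has long been known that coherence does not ascend to polynomial rings \cite{So,Al}. The ascent of the finite conductor property and of quasi-coherence was studied by Glaz \cite{Gl}, and that of $v$-coherence is stated as an open question by Gabelli, Houston and Lucas \cite[before Proposition 3.7]{GHL}.

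\smallskip

In Section 2, we show that a birational extension of a Gorenstein domain can make a given ideal a maximal Cohen--Macaulay module, in such a way that it remains one under all later extensions of the same kind. Section 3 contains the main result, Theorem \ref{main}, which produces coherent overrings of a polynomial ring with prescribed spectrum and prescribed polynomial dimensions. It follows that every spectral space with a countable base is the spectrum of a coherent ring (Corollary \ref{hochster}), and that every dimension sequence belongs to a coherent domain with $t_D=d_D$ (Corollary \ref{arnold}). For instance, a one-dimensional coherent domain can have any valuative dimension $1,2,\dots,\infty$.

In Section 4, we answer the ascent questions in the negative, by a coherent domain with $t_D=d_D$ such that $D[X]$ is not a $v$-finite conductor domain. We also settle three questions of \cite{CFP} on $\cw^\star$. In the last section, we show that the answer to Vasconcelos' question remains negative for stably coherent domains. We also show that non-Jaffard factorial domains, first constructed in \cite{TVN2}, can be coherent.

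Several ingredients are borrowed. Adjoining fractions $a^N/b$ under the control of valuations attached to pairs of primes is Hochster's device \cite{Ho}. Blowing up parameter ideals to gain the Cohen--Macaulay property comes from Macaulayfication \cite{Fa,Ka}, although we use no theorem of that theory. The passage from valuations to chains of primes in polynomial rings is classical; a general formula is given in \cite[Section 2]{TVN2}.

\section{Modifications of Gorenstein Domains}

We fix a countable (possibly finite) field $k$, and write $\kappa(P)$ for the residue field at a prime $P$. Gorenstein rings are assumed to be Noetherian and of finite dimension. A finitely generated module $M$ over a Gorenstein domain $S$ is \emph{MCM} (maximal Cohen--Macaulay) if $\depth M_P\geq\hgt P$ for all primes $P$, or equivalently for all maximal ideals $P$; the zero module has infinite depth. MCM modules are torsion-free. Besides the depth lemma \cite[Proposition 1.2.9]{BH}, we use the following facts.
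\begin{enumerate}
\item[(G1)] If $M$ is MCM, then $\Ext^1_S(M,S)=0$ and there is an exact sequence $0\to M\to S^p\to N\to0$ with $N$ MCM \cite[Theorem 3.3.10]{BH}.
\item[(G2)] An MCM module of finite projective dimension is projective \cite[Theorem 1.3.3]{BH}.
\item[(G3)] Each finitely generated module is the quotient of an MCM module by a submodule of finite projective dimension \cite{AB}.
\end{enumerate}

An extension $S\subseteq S'$ of Gorenstein domains is \emph{admissible} if $M\otimes_SS'$ is MCM over $S'$ whenever $M$ is MCM over $S$. Localizations, polynomial extensions and composites of admissible extensions are admissible. The link with coherence is the following.

\begin{lemma}\label{limit}
Let $D$ be the union of a chain $S=S_0\subseteq S_1\subseteq\cdots$ of admissible extensions. Then:
\begin{enumerate}
\item If a submodule $M$ of a free $S$-module $L$ is a directed union of MCM modules, then $M\otimes_SD\to L\otimes_SD$ is injective.
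\item If $I$ is a nonzero MCM ideal of $S$, then $ID\cong I\otimes_SD$ is finitely presented and divisorial.
\end{enumerate}
\end{lemma}
\begin{proof}
If $M$ is MCM, each $M\otimes_SS_m$ is torsion-free over $S_m$, so $M\otimes_SD$ is torsion-free over $D$. The same then holds for a directed union of MCM modules.

(1) The kernel vanishes after inverting the nonzero elements of $S$, so it is zero.

(2) By (1), $ID\cong I\otimes_SD$, which is finitely presented. Take $0\to I\to S^p\to N\to0$ as in (G1). The first map is $y\mapsto yu$ for a nonzero vector $u$ with entries in $(S:I)$, and $D^p/IDu\cong N\otimes_SD$ is torsion-free. If $y\in(ID)^v$, then $yu\in D^p$, and its class modulo $IDu$ is a torsion element. Hence $y\in ID$.
\end{proof}

\begin{lemma}\label{chart}
Let $S$ be a Gorenstein domain, let $0\neq b\in S$, and let $\x=x_1,\dots,x_r$ be elements of $S$ such that each prime containing $(b,\x)$ has height at least $r+1$. Set $S^*:=S[x_1/b,\dots,x_r/b]$. Then:
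\begin{enumerate}
\item $S^*\cong S[\T]/(bT_1-x_1,\dots,bT_r-x_r)$, where $\T=T_1,\dots,T_r$. In particular, $C\otimes_SS^*\cong(C/\x C)[\T]$ for each $S$-module $C$ with $bC=0$.
\item $S^*$ is Gorenstein and $S\subseteq S^*$ is admissible.
\item If $Q$ is a prime containing $(b,\x)$, then $(Q,\T)S^*$ is a prime of height $\hgt Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $g_i:=bT_i-x_i$, and let $L$ be the localization of $S[\T]$ at a prime containing $\g=g_1,\dots,g_r$. If $b$ is a unit of $L$, then $\g$ is clearly a regular sequence in $L$. Otherwise $(\g,b)L=(b,\x)L$ has height $r+1$, and $\g,b$ is a regular sequence because $L$ is Cohen--Macaulay. Thus $S[\T]/(\g)$ is Gorenstein and $b$ is a nonzerodivisor on it. Since inverting $b$ gives $S[1/b]$, this ring is $S^*$. If $M$ is MCM over $S$, then $M\otimes_SL$ is MCM over $L$, and its quotient by $\g$ is MCM over $L/(\g)$. This proves (1) and (2). For (3), note that $(Q,\T)$ has height $\hgt Q+r$ in $S[\T]$.
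\end{proof}

A \emph{marked domain} consists of
\begin{itemize}
\item a semilocal Gorenstein domain $S$ which is a localization of a finitely generated $k$-algebra;
\item a finite set $\Sigma$ of primes of $S$ containing $(0)$ and all maximal ideals;
\item for each pair $P\subsetneq Q$ in $\Sigma$, a rank-one discrete valuation $w_{PQ}$ of $\kappa(P)$ which is nonnegative on $S/P$ and has center $Q/P$.
\end{itemize}
We evaluate $w_{PQ}$ on elements of $S$ through their residues. A \emph{modification} of $S$ is a marked domain $(S',\Sigma')$ such that $S'$ is an admissible overring of $S$, contraction is an order isomorphism $P'\mapsto P$ from $\Sigma'$ onto $\Sigma$, and $\kappa(P')=\kappa(P)$ and $w_{P'Q'}=w_{PQ}$ for all $P$ and $Q$. A modification of a modification is again a modification.

\begin{lemma}\label{lift}
Let $(S,\Sigma)$ be a marked domain and let $b,\x$ be as in {\rm Lemma \ref{chart}}. Assume that each $P\in\Sigma$ containing $b$ contains $\x$. After the $x_i$ are replaced by suitable powers, a localization $S'$ of $S^*$ is a modification of $S$, with $S'_{P'}=S_P$ if $b\notin P$, and $P'=(P,\T)S'$ if $b\in P$.
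\end{lemma}
\begin{proof}
If $P\subsetneq Q$ are in $\Sigma$ and $b\in Q\setminus P$, then $w_{PQ}(b)<\infty$ and $w_{PQ}(x_i)>0$. Taking powers, we may assume that $w_{PQ}(x_i)>w_{PQ}(b)$ for all $i$ and all these finitely many pairs. For $P\in\Sigma$, let $P^*$ be the unique prime of $S^*$ over $P$ if $b\notin P$, and let $P^*:=(P,\T)S^*$ if $b\in P$. In both cases $\kappa(P^*)=\kappa(P)$.

Let $P\subsetneq Q$ in $\Sigma$. The image of $T_i$ in $\kappa(P)$ is $0$ if $b\in P$, and is the residue of $x_i/b$ otherwise. So its value under $w_{PQ}$ is nonnegative, and is positive if $b\in Q$. Hence $w_{PQ}$ is nonnegative on $S^*/P^*$. Its center, viewed as a prime of $S^*$, lies over $Q$, and it contains $\T$ if $b\in Q$. Therefore the center is $Q^*$; in particular, $P^*\subseteq Q^*$. Now invert the elements of $S^*$ lying outside all the $P^*$.
\end{proof}

The next proposition will be used to remove the primes outside $\Sigma$.

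\begin{proposition}\label{radical}
Let $(S,\Sigma)$ be a marked domain, and let $a,c$ be nonzero elements of $S$ such that each $P\in\Sigma$ containing $c$ contains $a$. Then $a\in\sqrt{cS'}$ for some modification $S'$ of $S$.
\end{proposition}
\begin{proof}
Let $\mathfrak c$ be the intersection of the minimal primes of $cS$ not containing $a$ (with $\mathfrak c=S$ if there are none). The minimal primes of $aS$ have height one, so none of them contains $\mathfrak c$. Since $c\in\mathfrak c$, no $P\in\Sigma$ with $a\notin P$ contains $\mathfrak c$. Choose $b\in\mathfrak c$ outside these two finite sets of primes. Then $b\neq0$, each prime containing $(b,a)$ has height at least two, and each $P\in\Sigma$ containing $b$ contains $a$. By Lemma \ref{lift}, there is a modification $S'$ with $a\in\sqrt{bS'}$. A prime of $S'$ containing $c$ but not $a$ would contain $\mathfrak c$, hence $b$, hence $a$. So there is no such prime.
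\end{proof}

\begin{proposition}\label{mcm}
Let $(S,\Sigma)$ be a marked domain and let $I$ be a nonzero ideal of $S$. Then $IS'$ is MCM for some modification $S'$ of $S$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the set of $P\in\Sigma$ such that $I_P$ is MCM over $S_P$, and let $\Delta:=\Sigma\setminus\Gamma$. Then $(0)\in\Gamma$, and no member of $\Delta$ is contained in a member of $\Gamma$. If $\Delta$ is empty, $I$ is MCM. Otherwise it suffices to find a modification for which $\Delta$ is smaller.

{\bf Claim.} {\sl There is an exact sequence $0\to I\oplus S^e\to M\to C\to0$ with $M$ MCM and $C_P=0$ for all $P\in\Gamma$.}

By (G3), there is an exact sequence $0\to N\to M\to I\to0$ with $M$ MCM and $N$ of finite projective dimension. Let $R$ be the localization of $S$ at the complement of $\bigcup_{P\in\Gamma}P$. Since $IR$ is MCM, so is $N\otimes R$, by the depth lemma. By (G2), $N\otimes R$ is projective over the semilocal domain $R$, hence isomorphic to some $R^e$. By (G1), the sequence splits over $R$. Clearing denominators, we get a map $I\oplus S^e\to M$ which becomes an isomorphism over $R$. It is injective because its source is torsion-free. This proves the claim.

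\smallskip

Let $\mathfrak q$ be the intersection of the members of $\Delta$, and choose $Q\in\Delta$ of least height $h$, so that $\hgt\mathfrak q=h$. No member of $\Gamma$ contains $\mathfrak q$ or the annihilator of $C$. Hence there is $b\in\mathfrak q$ with $bC=0$ which lies in no member of $\Gamma$. By prime avoidance, choose $x_1,\dots,x_{h-1}\in\mathfrak q$ with $\hgt(b,\x)=h$. Let $S'$ be the modification given by Lemma \ref{lift}. For $P\in\Gamma$ we have $S'_{P'}=S_P$, so $IS'$ is MCM at $P'$.

Put $L:=S'_{Q'}$. By Lemma \ref{chart}, $\dim L=h$, the module $M\otimes L$ is MCM, and $C\otimes L$ is the localization of $(C/\x C)[T_1,\dots,T_{h-1}]$ at $(Q,\T)$. Either this module is zero or $\T$ is a regular sequence on it, so it has depth at least $h-1$. The map $(I\oplus S^e)\otimes L\to M\otimes L$ has torsion kernel and torsion-free target, so its image is isomorphic to $IL\oplus L^e$. We obtain an exact sequence
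$$0\longrightarrow IL\oplus L^e\longrightarrow M\otimes L\longrightarrow C\otimes L\longrightarrow0 .$$
The depth lemma gives $\depth IL\geq h$. Thus $IS'$ is MCM at $Q'$ as well.
\end{proof}

\section{Coherent Overrings with Prescribed Spectrum}

We now iterate the two propositions of Section 2. Let $\Lambda$ be a finite or infinite initial segment of the positive integers, and let $A:=k[Z_i\mid i\in\Lambda]$ be a polynomial ring. For $F\subseteq\Lambda$, let $\p_F$ be the prime ideal $(Z_i\mid i\in F)$ of $A$. A family of subsets of $\Lambda$ is \emph{closed} if it is closed in the product space $\{0,1\}^\Lambda$. Finite families are closed.

\begin{theorem}\label{main}
Let $\cF$ be a closed family of subsets of $\Lambda$ with $\emptyset\in\cF$. Then $A$ has an overring $D$ with the following properties.
\begin{enumerate}
\item $D$ is coherent and $t_D=d_D$.
\item Contraction is a homeomorphism from $\Spec(D)$ onto $\{\p_F\mid F\in\cF\}$.
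\item For each $n\geq0$,
$$\dim D[X_1,\dots,X_n]=n+\sup\ \sum_{j=1}^h\min\{n+1,\,|F_j\setminus F_{j-1}|\},$$
the supremum being taken over all chains $F_0\subsetneq\dots\subsetneq F_h$ in $\cF$, $h\geq 0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\Lambda_m:=\{i\in\Lambda\mid i\leq m\}$, $A_m:=k[Z_i\mid i\in\Lambda_m]$ and $\cF_m:=\{F\cap\Lambda_m\mid F\in\cF\}$. For $F\subseteq G\subseteq\Lambda$, let $w_{FG}$ be the valuation of $k(Z_i\mid i\notin F)$ which assigns to a polynomial its order in the variables indexed by $G\setminus F$. It is trivial if $F=G$.

Say that a marked domain $(S,\Sigma)$ has \emph{level $m$} if $S$ is an overring of $A_m$ and $\Sigma=\{P_F\mid F\in\cF_m\}$, where:
\begin{itemize}
\item $P_F$ contracts to $\p_F\cap A_m$ and has the same residue field as this prime, namely $k(Z_i\mid i\in\Lambda_m\setminus F)$;
\item if $F\subsetneq G$, then $P_F\subsetneq P_G$, and the valuation attached to this pair is the restriction of $w_{FG}$.
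\end{itemize}
The field $k$ has level $0$, and modifications preserve the level.

{\bf Claim 1.} {\sl A marked domain $S$ of level $m$ has an admissible extension of level $m+1$ in which $P_F$ lies over $P_{\bar F}$, where $\bar F:=F\cap\Lambda_m$.}

If $\Lambda_{m+1}=\Lambda_m$, take $S$ itself. Otherwise let $Z:=Z_{m+1}$. For $F\in\cF_{m+1}$, define a prime of $S[Z]$ by $P_F:=(P_{\bar F},Z)$ if $m+1\in F$, and $P_F:=P_{\bar F}[Z]$ if not. The contractions, residue fields and inclusions are as required. Let $F\subsetneq G$. If $m+1\in F$, the condition on the center of $w_{FG}$ is that of level $m$. If $m+1\notin F$, then for $a_j\in\kappa(P_{\bar F})$ we have
$$w_{FG}\Big(\sum a_jZ^j\Big)=\min_j\{w_{\bar F\bar G}(a_j)+j\varepsilon\},$$
where $\varepsilon=1$ if $m+1\in G$ and $\varepsilon=0$ otherwise. So $w_{FG}$ is nonnegative on $S[Z]/P_F$ and has center $P_G/P_F$. It remains to invert the elements outside all the $P_F$.

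\smallskip

We define marked domains $(S_m,\Sigma_m)$ of level $m$, starting with $S_0:=k$. Once $S_j$ is defined, we list the following \emph{requirements} on a later ring $S'$:
\begin{enumerate}
\item[(i)] for each nonzero ideal $I$ of $S_j$, that $IS'$ be MCM;
\item[(ii)] for each pair $a,c\in S_j$ as in Proposition \ref{radical}, that $a\in\sqrt{cS'}$.
\end{enumerate}
As $S_j$ is countable and Noetherian, they can be arranged in a sequence. Fix a map $m\mapsto(j(m),l(m))$ onto the set of pairs of nonnegative integers, with $j(m)\leq m$. To obtain $S_{m+1}$, apply Claim 1 to $S_m$, and then take a modification meeting the $l(m)$-th requirement of $S_{j(m)}$. This is possible by Propositions \ref{radical} and \ref{mcm}; the hypothesis on $a,c$ persists because marked primes contract to marked primes. Set $D:=\bigcup_mS_m$.

A nonzero finitely generated ideal of $D$ is extended from some $S_j$, and so, by (i), from an MCM ideal of some $S_m$. Thus (1) follows from Lemma \ref{limit}(2).

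For $F\in\cF$, let $\fP_F$ be the union of the primes $P_{F\cap\Lambda_m}\in\Sigma_m$. It is a prime of $D$ over $\p_F$, with residue field $k(Z_i\mid i\notin F)$.

{\bf Claim 2.} {\sl Each prime $\fP$ of $D$ is of the form $\fP_F$.}

Suppose that $\p:=\fP\cap S_j$ is not in $\Sigma_j$. Choose $c\in\p$ outside all members of $\Sigma_j$ not containing $\p$. The remaining members contain $\p$ strictly, so some $a\notin\p$ lies in all of them. By (ii), $a\in\sqrt{cD}\subseteq\fP$, a contradiction. Hence $\fP\cap S_j\in\Sigma_j$ for all $j$. If $F:=\{i\mid Z_i\in\fP\}$, it follows that $F\cap\Lambda_j\in\cF_j$ and $\fP\cap S_j=P_{F\cap\Lambda_j}$ for all $j$. Since $\cF$ is closed, $F\in\cF$, and $\fP=\fP_F$.

\smallskip

So the map in (2) is a continuous bijection. If $s\in S_m$, then $s\in\fP_F$ if and only if $F$ contains one of the finitely many $G\in\cF_m$ with $s\in P_G$. This is a closed condition on $\p_F$, and (2) follows.

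Write $\X$ for $X_1,\dots,X_n$.

{\bf Claim 3.} {\sl If $F\subsetneq G$ are in $\cF$, there is a chain of primes of length $s+1:=\min\{n+1,|G\setminus F|\}$ from $\fP_F[\X]$ to $\fP_G[\X]$.}

The valuation ring $W$ of $w_{FG}$ contains $D/\fP_F$ and has center $\fP_G/\fP_F$, since this is so at every sufficiently high level. Take distinct $i_0,\dots,i_s\in G\setminus F$ and put $u_j:=Z_{i_j}/Z_{i_0}\in W$. The residues of $u_1,\dots,u_s$ are algebraically independent over $\kappa(\fP_G)$. For $0\leq j\leq s$, let $\fQ_j$ be the preimage in $D[\X]$ of the prime $(X_1-u_1,\dots,X_j-u_j)$ of $\kappa(\fP_F)[\X]$. These primes are distinct and lie over $\fP_F$. Reducing modulo the maximal ideal of $W$, we see that $\fQ_s\subseteq\fP_G[\X]$. Hence $\fP_F[\X]=\fQ_0\subsetneq\dots\subsetneq\fQ_s\subsetneq\fP_G[\X]$.

\smallskip

Joining such chains, and adding a chain of length $n$ above $\fP_{F_h}[\X]$, gives the inequality $\geq$ in (3).

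Conversely, take a chain of $\ell+1$ primes of $D[\X]$, and let $\fP_{F_0}\subsetneq\dots\subsetneq\fP_{F_h}$ be their distinct contractions to $D$. For large $m$, the $\ell+1$ primes have distinct contractions to $S_m[\X]$. The corresponding quotients of $S_m[\X]$ have finite and strictly decreasing transcendence degrees over $k$. For a prime over $\fP_{F_j}$, this degree lies in the interval $[\delta_j,\delta_j+n]$, where $\delta_j:=|\Lambda_m\setminus F_j|$. Counting the integers in the union of these intervals, we get
$$\ell+1\leq n+1+\sum_{j=1}^h\min\{n+1,\,\delta_{j-1}-\delta_j\}.$$
Since $\delta_{j-1}-\delta_j\leq|F_j\setminus F_{j-1}|$, this proves (3).
\end{proof}

\begin{remark}\label{more}\rm
We may add to the list of each $S_j$ countably many further requirements, provided that each of them can be met by a modification at any later stage. The proof is unchanged.
\end{remark}

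\begin{corollary}\label{hochster}
Let $Y$ be a spectral space with a countable base. Then:
\begin{enumerate}
\item If $Y$ is irreducible, then $Y\cong\Spec(D)$ for a countable coherent domain $D$ with $t_D=d_D$.
\item In any case, $Y\cong\Spec(R)$ for a countable coherent ring $R$.
\end{enumerate}
In particular, each finite partially ordered set with a least element is the spectrum of a coherent domain.
\end{corollary}
\begin{proof}
(1) The nonempty quasi-compact open sets of $Y$ form a countable family $\{U_i\mid i\in\Lambda\}$. Put $F(y):=\{i\mid y\notin U_i\}$. The map $y\mapsto F(y)$ is injective, and it is continuous for the patch topology of $Y$, which is compact \cite{Ho}. So its image $\cF$ is closed. The generic point is sent to $\emptyset$. The bijection $y\mapsto\p_{F(y)}$ carries $U_i$ onto $\{\p_F\mid F\in\cF,\ Z_i\notin\p_F\}$. These sets generate the topology of $\{\p_F\mid F\in\cF\}$, because a polynomial lies outside $\p_F$ exactly when one of its monomials does. Hence the bijection is a homeomorphism, and Theorem \ref{main} applies.

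(2) Adjoin a point $\eta$ to $Y$, and take as nonempty open sets the $U\cup\{\eta\}$ with $U$ open in $Y$. This is an irreducible spectral space with a countable base, hence it is $\Spec(D)$ with $D$ as in (1). Since $\{\eta\}$ is quasi-compact and open, $Y=V(I)$ for a finitely generated ideal $I$. The ring $R:=D/I$ is coherent.
\end{proof}

\begin{remark}\rm
Corollary \ref{hochster} is false without the countable base. Let $J$ be a finitely generated ideal of a ring $R$. A prime $P$ is outside the closure of $\Spec(R)\setminus V(J)$ if and only if $sJ$ is nilpotent for some $s\notin P$. So this closure is $\bigcap_nV((0:J^n))$. If $R$ is coherent, the ideals $(0:J^n)$ are finitely generated. Thus, in the spectrum of a coherent ring, the closure of a quasi-compact open set is a countable intersection of closed sets with quasi-compact complement.

Now let $\Omega$ be an uncountable set, and let $B$ be the ring of all $(f,(a_\omega))\in k[[Z]]\times k^\Omega$ such that $a_\omega=f(0)$ for all but finitely many $\omega$. Its primes are the kernels $\m_\omega$ of the projections onto $k$, and the preimages $\p\subsetneq\m$ of the two primes of $k[[Z]]$. The set $\{\p\}$ is the complement of $V((Z,0))$, and its closure is $\{\p,\m\}$. But a finitely generated ideal contained in $\m$ lies in all but finitely many $\m_\omega$. So $\{\p,\m\}$ is not a countable intersection as above, and no coherent ring has spectrum homeomorphic to $\Spec(B)$.
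\end{remark}

\begin{corollary}\label{arnold}
Every dimension sequence is the dimension sequence of a coherent domain $D$ with $t_D=d_D$ and with finitely many primes. In particular, for each $1\leq e\leq\infty$ there is such a $D$, local and one-dimensional, with $\dim D[X_1,\dots,X_n]=n+\min\{n+1,e\}$ for all $n$.
\end{corollary}
\begin{proof}
Let $(a_n)$ satisfy \eqref{basic}. Put $h:=a_0$ and $c_n:=a_n-a_{n-1}-1$, so that $h\geq c_1\geq c_2\geq\dots\geq0$. For $1\leq j\leq h$, let $e_j:=1+|\{n\geq1\mid c_n\geq j\}|$, which may be infinite. For $n\geq1$, we have $e_j\geq n+1$ if and only if $j\leq c_n$. By induction on $n$,
$$a_n=n+\sum_{j=1}^h\min\{n+1,e_j\}.$$
Choose countable sets $\emptyset=F_0\subsetneq\dots\subsetneq F_h$ with $|F_j\setminus F_{j-1}|=e_j$. A dimension sequence is the maximum of finitely many such $(a_n)$. Choose the corresponding chains in pairwise disjoint sets, and let $\cF$ consist of all their members. Each chain in $\cF$ is part of one of the chosen chains, and omitting members does not increase the sum in Theorem \ref{main}(3). So $D$ has the given sequence. For the last statement, take $\cF=\{\emptyset,\Lambda\}$ with $|\Lambda|=e$.
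\end{proof}

\section{The $v$-Operation of the Polynomial Ring}

For the domains of Section 3, the operation $v_D$ fixes each finitely generated ideal, and the inverse of such an ideal is finitely generated. We show that this forces no finiteness on $v_{D[X]}$. For a local ring $(R,\m)$, we write $R(X):=R[X]_{\m[X]}$. The use of a linear polynomial over Artinian Gorenstein quotients is suggested by Soublin's example \cite{So}.

\begin{theorem}\label{ascent}
There is a two-dimensional local coherent overring $D$ of $k[Z_1,Z_2,Z_3]$, with $t_D=d_D$, such that
$$E:=Z_3D[X]\cap(Z_1X-Z_2)D[X]$$
is not $v$-finite. Hence $D[X]$ is not $v$-coherent, not quasi-coherent, and not a finite conductor or $v$-finite conductor domain, although $D$ has all four properties.
\end{theorem}
\begin{proof}
Put $z:=Z_3$ and $f:=Z_1X-Z_2$. We carry out the construction of Theorem \ref{main} for $\cF=\{\emptyset,\{3\},\{1,2,3\}\}$. For $j\geq3$, the ring $S_j$ is local, with three marked primes $(0)\subsetneq P_j\subsetneq\m_j$. For each $s\in\m_j\setminus P_j$, we add the following requirement (Remark \ref{more}): at some later stage $S$, complete $b:=s^2$ to a system of parameters $b,\x$ and apply Lemma \ref{lift}. This is allowed, since the only marked prime containing $b$ is the maximal ideal. Let $(0)\subsetneq\fP\subsetneq\fM$ be the primes of the resulting domain $D$, and let $s\in\fM\setminus\fP$.

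{\bf Claim 1.} {\sl $D/s^2D$ has an Artinian Gorenstein local subring $B$ containing the images of $s,Z_1,Z_2,Z_3$.}

Let $(S,\m)\subseteq S'$ be the step made for $s$, and let $B:=S/(b,\x)$. Then $B$ is Artinian Gorenstein, and $S'/bS'=B[\T]_{(\m,\T)}$ by Lemma \ref{chart}, the number of variables being $\dim S'-1$. Let $\sigma\in S$ represent a generator of the socle of $B$, and put $I:=(b,\sigma)S'$. The module $S'/I=(B/\sigma B)[\T]_{(\m,\T)}$ has depth at least $\dim S'-1$, so $I$ is MCM. Moreover, $I/bS'\cong S'/\m S'$. By Lemma \ref{limit}(2),
$$ID/bD\cong(I/bS')\otimes_{S'}D\cong D/\m D\neq0 .$$
Thus $\sigma\notin bD$. Each nonzero ideal of $B$ contains the socle, so $B\to D/bD$ is injective.

{\bf Claim 2.} {\sl $s\notin(z,f,s^2)D(X)$.}

Let $\fQ$ be the kernel of the map $D[X]\to\kappa(\fP)$ with $X\mapsto Z_2/Z_1$. It contains $z$ and $f$ but not $s$, and $\fQ\subseteq\fM[X]$ by the proof of Claim 3 of Theorem \ref{main}. So $s$ is a nonzero nonunit of the domain $D(X)/\fQ D(X)$, and is not a multiple of $s^2$ there.

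{\bf Claim 3.} {\sl $sE\not\subseteq zfD[X]$.}

The ring $B(X)$ maps to $D(X)/s^2D(X)$, so $s\notin(z,f)B(X)$ by Claim 2. As $B(X)$ is Artinian Gorenstein, each of its ideals equals its double annihilator. Hence some element of $B(X)$ annihilates $z$ and $f$, but not $s$. Since $B[X]\subseteq B(X)$, we can clear its denominator and take it in $B[X]$. By Claim 1, we obtain $q\in D[X]$ with
$$qz\in s^2D[X],\qquad qf\in s^2D[X],\qquad qs\notin s^2D[X].$$
The first two relations give $zfq/s^2\in E$, and the third gives $s\cdot zfq/s^2\notin zfD[X]$.

\smallskip

Suppose now that $E=H^v$ with $H$ finitely generated. The local overring $D_{\fP}$ dominates the discrete valuation ring $k[Z_1,Z_2,Z_3]_{(z)}$, so the two coincide. Thus $z$ is a prime element of $D_{\fP}[X]$ not dividing $f$, and $H\subseteq E\subseteq zfD_{\fP}[X]$. Therefore $sH\subseteq zfD[X]$ for some $s\in D\setminus\fP$. Multiplying by $Z_1$, we may assume that $s\in\fM$. Then $sE=(sH)^v\subseteq zfD[X]$, contrary to Claim 3.
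\end{proof}

\begin{remark}\label{rem}\rm
(a)\, The same failure occurs in dimension one, for the local domain $(R,\m)$ of \cite{TVN}. This ring is a localization of a quotient of an ultraproduct of the rings $\mathbb Q[[\tau^n,\tau^{n+1}]]$, and it is dominated by the real valuation $\nu([a_n]):=\lim\operatorname{ord}(a_n)/n^2$. Put $\alpha:=\sqrt2-1$, $u:=[\tau^{n^2}]$ and $\zeta:=[\tau^{n^2+\lfloor\alpha n\rfloor}]/u$. By \cite[Lemmas 2.1 and 3.1]{TVN}, $uR[\zeta]\subseteq R$, and the kernel $\fQ$ of $R[X]\to R[\zeta]$ lies in $\m[X]$. Division by $X-\zeta$ in $R[\zeta][X]$ shows that
$$u^2\fQ=u^2R[X]\cap(uX-u\zeta)R[X].$$
Suppose that $\fQ=H^v$ with $H$ finitely generated. The ideal $\co(H)\subseteq\m$ generated by the coefficients of the members of $H$ is finitely generated, hence divisorial \cite[Theorem A]{Ki}. So $\fQ\subseteq\co(H)[X]$, and $\nu$ has a positive lower bound on the coefficients of the members of $\fQ$. However, given $0<\varepsilon<1$, choose $j\geq1$ such that $j\alpha$ has fractional part less than $\varepsilon$, and put $a:=[\tau^{n\lceil\varepsilon n\rceil}]$. For large $n$, the remainder of $j\lfloor\alpha n\rfloor$ modulo $n$ is at most $\varepsilon n$, so $a\zeta^j\in R$. Then $aX^j-a\zeta^j\in\fQ$ and $\nu(a)=\varepsilon$, a contradiction. In particular, $R[X]$ is not coherent.

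(b)\, In \cite[Remarks 3.4 and 4.7(c)]{CFP} it is asked whether the inequalities
$$\cw^{\star_f}\leq(\cw^\star)_f,\qquad\cw^{\widetilde\star}\leq\widetilde{\cw^\star},\qquad(\cw^{\star_a})_a\leq(\cw^\star)_a$$
can be strict. Here $\star_f$, $\widetilde\star$ and $\star_a$ are the finite-type, the stable finite-type and the \texttt{eab} operations associated to $\star$. All three are strict when $D$ is the B\'ezout domain of entire functions and $\star=v_D$. Indeed, $\star_f=\widetilde\star=\star_a=d_D$, so the left-hand sides are $d_{D[X]}$, $d_{D[X]}$ and $(d_{D[X]})_a$. Under these, the closure of a proper ideal never contains $1$. Let $b$ and $c$ vanish exactly at the positive integers $n$, with orders $1$ and $n$ respectively, and let $J:=(c,1-bX)D[X]$. Then $J\cap D=\bigcup_n(cD:_Db^n)$ is a proper ideal whose members have no common zero. Hence $(J\cap D)^v=D$ and $1\in J^{\cw^\star}$. Since $J$ is finitely generated, its closure under each right-hand side contains $1$.
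\end{remark}

\section{Stably Coherent Domains and Factorial Domains}

By Remark \ref{rem}(a), the example of \cite{TVN} leaves Vasconcelos' question open for domains with coherent polynomial rings. One more family of requirements settles this case.

\begin{theorem}\label{stable}
There is a one-dimensional local stably coherent overring $D$ of $k[Z_1,Z_2]$, with $t_D=d_D$, whose integral closure is not a Pr\"ufer domain.
\end{theorem}
\begin{proof}
We carry out the construction of Theorem \ref{main} for $\cF=\{\emptyset,\{1,2\}\}$. A marked domain $(S,\m)$ of level at least two is local, with residue field $k$ and quotient field $k(Z_1,Z_2)$, so it has dimension two. Let $\X$ be a finite set of indeterminates. Call an ideal $J$ of $S[\X]$ \emph{saturated} if no nonzero element of $S[\X]/J$ is annihilated by $\m$. Denote by a subscript $e$ the polynomials of degree at most $e$. If $J$ is saturated, then $S[\X]_e/J_e$ has positive depth over $S$, so $J_e$ is MCM. Thus a saturated ideal is a directed union of MCM $S$-modules.

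{\bf Claim.} {\sl For each ideal $J$ of $S[\X]$, there is a modification $S'$ of $S$ such that $JS'[\X]$ is saturated.}

The ideal $N:=\bigcup_i(J:_{S[\X]}\m^i)$ is saturated, and $C:=N/J$ is annihilated by a power of $\m$. Choose a system of parameters $b,x$ of $S$ annihilating $C$, and let $(S',\m')$ be given by Lemma \ref{lift}. By Lemma \ref{limit}(1), applied to the chain which is constant from $S'$ on, the MCM modules $N_e\otimes S'$ embed in $S'[\X]_e$. The cokernels have positive depth. Passing to the direct limit, we see that $NS'[\X]\cong N\otimes_SS'$ and that this ideal is saturated. Moreover, $NS'[\X]/JS'[\X]\cong C\otimes_SS'$ is a localization of $C[T]$, on which $T\in\m'$ acts injectively. Hence $JS'[\X]$ is saturated.

\smallskip

For each $j\geq2$, each $n$ and each ideal $J$ of $S_j[X_1,\dots,X_n]$, add the requirement given by the Claim. Then each finitely generated ideal of $D[\X]$ is $JD[\X]$ for a saturated ideal $J$ of some $S_m[\X]$. By Lemma \ref{limit}(1),
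$$JD[\X]\cong J\otimes_{S_m}D\cong J\otimes_{S_m[\X]}D[\X],$$
which is finitely presented. So $D$ is stably coherent. By Claim 3 of Theorem \ref{main}, the extension to $D[X]$ of the maximal ideal of $D$ contains an upper to zero. Therefore the integral closure of $D$ is not Pr\"ufer.
\end{proof}

An integrally closed domain with $t_D=d_D$ is Pr\"ufer, so the non-Jaffard domains obtained so far are not integrally closed. Using two denominators in place of one gives a factorial example.

\begin{theorem}\label{ufd}
There is a two-dimensional local coherent factorial domain $D$ with $\dim D[X]>3$.
\end{theorem}
\begin{proof}
We start from $S_0:=k[Z_1,Z_2,Z_3]_{(Z_1,Z_2,Z_3)}$, the prime element $z:=Z_3$, and the order valuation $w$ of $S_0/zS_0$. Suppose given a countable Cohen--Macaulay local factorial domain $(S,\m)$ with residue field $k$, in which $z$ is prime, and a discrete valuation $w$ dominating $S/zS$. Let $b,c\in\m$ be nonzero and coprime, named so that $z\nmid b$. Choose a system of parameters $b,c,x_1,\dots,x_r$ with $w(x_i)>w(b)$. Take indeterminates $\T=T_1,\dots,T_r$ and $\U=U_1,\dots,U_r$, and set
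$$L:=S[\T,\U]_{(\m,\T,\U)},\qquad g_i:=bT_i+cU_i-x_i,\qquad S':=L/(\g).$$
Since $(\g,b,c)=(\x,b,c)L$, the sequence $\g,b,c$ is regular. So $S'$ is Cohen--Macaulay of dimension $2r+2$, the sequence $b,c$ is regular in $S'$, and $\m\subseteq\sqrt{(b,c)S'}$. The rings $S'[1/b]$ and $S'[1/c]$ are localizations of $S[\U]$ and $S[\T]$, respectively. In particular, $S'$ is a domain dominating $S$.

{\bf Claim 1.} {\sl Each prime element $p$ of $S$ is prime in $S'$, with $pS'\cap S=pS$. The ring $S'$ is factorial, and $w$ extends to a discrete valuation dominating $S'/zS'$.}

Let $a\in\{b,c\}$ be such that $p\nmid a$. The associated primes of $pS'$ have height one, so none contains both $b$ and $c$. After inverting $b$ or $c$, the ring $S'/pS'$ is flat over $S/pS$. Hence $a$ is a nonzerodivisor on $S'/pS'$, and this ring embeds in $(S'/pS')[1/a]$, which is a localization of a polynomial ring over $S/pS$. This gives the first assertion. Since $b$ is a product of prime elements of $S'$ and $S'[1/b]$ is factorial, $S'$ is factorial by Nagata's criterion. The quotient field of $S'/zS'$ is $\kappa(zS)(\U)$. Extend $w$ to it as the monomial valuation with $w(U_i):=w(b)$. Then $w(T_i)=w(x_i-cU_i)-w(b)>0$, so $w$ dominates $S'/zS'$.

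\smallskip

Call a proper ideal $I$ of $S$ \emph{good} if $S/I$ is Cohen--Macaulay of dimension $\dim S-2$.

{\bf Claim 2.} {\sl If $I$ is a proper ideal containing $b$ and $c$, then $IS'$ is good. If $I$ is any good ideal, then $IS'$ is good and $IS'\cong I\otimes_SS'$.}

In the first case, $S'/IS'=(S/(I,\x))[\T,\U]_{(\m,\T,\U)}$ with $S/(I,\x)$ Artinian, so it is Cohen--Macaulay of dimension $2r$. In the second case, $L/IL$ is Cohen--Macaulay of dimension $3r$. A prime of $S'$ containing $I$ either contains $b$ and $c$, or has a local ring which is flat over $S$; either way its height is at least two. So $\dim S'/IS'\leq2r$, and $\g$ is a regular sequence on $L/IL$. Thus $IS'$ is good. The Koszul complex of $\g$ is an $S$-flat resolution of $S'$, so $\Tor_1^S(S/I,S')=0$.

\smallskip

Iterate this step, treating each coprime pair of nonunits of each stage infinitely often, and let $(D,\fM)$ be the union of the stages $S_m$. By Claim 1, $D$ is factorial. Any two nonassociate prime elements generate an ideal with radical $\fM$, so $\dim D=2$. A nonprincipal finitely generated ideal of $D$ is isomorphic to $ID$, where $I$ is a proper ideal of height at least two in some $S_j$. Such an $I$ contains a coprime pair. By Claim 2, $IS_m$ is good for some $m$, and $ID\cong IS_m\otimes_{S_m}D$ is finitely presented. So $D$ is coherent.

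Finally, $w$ dominates $D/zD$, and the residue of $Z_2/Z_1$ is transcendental over $D/\fM=k$. So the kernel $\fQ$ of the map $D[X]\to\kappa(zD)$ with $X\mapsto Z_2/Z_1$ lies in $\fM[X]$, and
$$(0)\subsetneq zD[X]\subsetneq\fQ\subsetneq\fM[X]\subsetneq(\fM,X)$$
is a chain of primes of length four.
\end{proof}

\begin{remark}\rm
The proof of Theorem \ref{stable} uses the fact that the marked domains have dimension two. We do not know whether Corollaries \ref{hochster} and \ref{arnold} hold for stably coherent rings, nor whether a one-dimensional stably coherent domain can have valuative dimension greater than two.
\end{remark}

\end{document}
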